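\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Pper}{\widetilde{\mathcal P}}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Mfr}{\mathfrak M}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{Sym}
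\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\id}{id}

\title{Splines, free modules, and the arithmetic Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multivariate spline, zonotopal algebra, arithmetic matroid, power ideal}

\begin{document}

\begin{abstract}
Let $X$ be a list of lattice vectors and let $T_X$ be its multivariate spline. Lenz studied two spaces of differential operators with periodic coefficients that act on $T_X$. Their Hilbert series are given by the specialisations $\Mfr_X(1,y)$ and $\Mfr_X(0,y)$ of the arithmetic Tutte polynomial. We allow quasipolynomial coefficients and prove that the operators that preserve continuity form a free module over the polynomial ring, whose generators are counted by the whole polynomial $\Mfr_X(x,y)$. We construct an explicit basis. The proof rests on a resolution that also works for tensor-valued coefficients; for differential forms it gives an arithmetic version of the superspace formula of Crowley and Larson. Finally, we show that no such result holds for $C^r$-smoothness with $r\ge1$, since the dimension is then not an invariant of the arithmetic matroid. Similarly, the Hilbert series of the $k$th power ideal of Ardila and Postnikov is not a matroid invariant for any $k\le-3$.
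\end{abstract}

\maketitle

\section{Introduction}

The number of integer points in a polytope can be recovered from the way its volume changes when the facets are moved. To make this precise, let $X\subseteq\Z^d$ be a list of $N$ vectors that spans $\R^d$ and lies in an open half-space. The multivariate spline $T_X(u)$ is the normalised volume of the polytope $\{w\in\R^N_{\ge0}:Xw=u\}$, and the vector partition function counts its integer points. Khovanski\u{\i} and Pukhlikov \cite{KP} for unimodular lists, and Brion and Vergne \cite{BV97} in general, found a differential operator with periodic coefficients that turns the first function into the second. The book \cite{DP} is a general reference.

The operators that act on $T_X$ are studied in zonotopal algebra \cite{AP10,HR}, where they give rise to graded vector spaces whose Hilbert series are evaluations of the Tutte polynomial. Lenz \cite{Lenz} extended this theory to periodic coefficients. He defined a central space $\Pper(X)$, which contains a reduced form of the Brion--Vergne operator, and the internal subspace $\Pper_-(X)$ of operators that leave $T_X$ continuous. Their Hilbert series are
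\[
 q^{N-d}\,\Mfr_X(1,q^{-1})\qquad\text{and}\qquad q^{N-d}\,\Mfr_X(0,q^{-1}),
\]
where $\Mfr_X$ is the arithmetic Tutte polynomial of Moci \cite{Moci} and D'Adderio--Moci \cite{DM}.

For the ordinary Tutte polynomial, two-variable results are known, in each case after a substitution of the variables. Berget \cite{Berget} obtained one from products of linear forms, and Rhoades, Tewari, and Wilson \cite{RTW} obtained one from the external zonotopal algebra in superspace. Their conjecture on the central case was recently proved by Crowley and Larson \cite{CL}, using vanishing theorems on augmented wonderful varieties. These papers do not treat periodic coefficients.

We show that the two formulas of Lenz are the cases $t=1$ and $t=0$ of a single theorem. We allow the coefficients of the operators to be quasipolynomials, and we ask that $fT_X$ be sent to a continuous function for every polynomial $f$. The resulting operators form a module $\Ncal(X)$ over the polynomial ring. Our main result (Theorem~\ref{T:main}) is that \emph{this module is free, and the generating function of a basis is}
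\[
 q^{N-d}\,\Mfr_X(t,q^{-1}).
\]
Here $q$ records the order of an operator and $t$ the degree of its coefficients. So every coefficient of the arithmetic Tutte polynomial is the dimension of a canonical vector space. To our knowledge this theorem is new even for unimodular lists. We also give an explicit basis. Its part of degree zero is a homogeneous basis of $\Pper_-(X)$, which was missing in \cite[Remark~6.14]{Lenz}. For the internal space with constant coefficients, an explicit basis was found by Gillespie \cite{Gillespie}.

The same method applies to coefficients that are tensors of any type. For differential forms it extends the Crowley--Larson formula to arithmetic matroids, with an elementary proof. It is then natural to ask for a formula for every order of smoothness. We prove that none exists in terms of the arithmetic matroid, already for $C^1$. We also settle the corresponding question for power ideals, where the cases $k=-3,-4,-5$ were left open in \cite{AP15}.

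\subsection*{Organisation of the article}
Section~\ref{S:prelim} contains background material and Section~\ref{S:known} recalls the results of Lenz. The new results are stated in Section~\ref{S:results}. In Section~\ref{S:wall} we translate smoothness into algebraic equations. In Section~\ref{S:res} we construct a resolution with an explicit contracting homotopy, and in Section~\ref{S:basis} we use it to prove the main theorem. Higher smoothness is treated in Section~\ref{S:higher}, and Section~\ref{S:examples} contains examples.

\section{Preliminaries}\label{S:prelim}

Our notation is close to that of \cite{Lenz}. Throughout, $U$ is a real vector space of dimension $d\ge1$ with dual $V$, $\Lambda\subseteq U$ is a lattice, and $X=(x_1,\dots,x_N)$ is a list of non-zero vectors in $\Lambda$ that spans $U$. Equal vectors in different positions count as different elements, and $X$ is ordered by position. For a sublist $A$, we write $\sg A$ for the group it generates and $\rk A$ for its rank. An element $a\in A$ is a \emph{coloop of $A$} if $a\notin\spa(A\setminus a)$. In this case $\eta_a$ denotes the linear form on $\spa A$ that is $1$ on $a$ and $0$ on $A\setminus a$.

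A \emph{flat} is a subspace $F$ spanned by a sublist, and $X\cap F$ is regarded as a list in the lattice $\Lambda_F:=\Lambda\cap F$. The set of flats of codimension one is $\Hcal(X)$. For $H\in\Hcal(X)$ we fix a normal vector $\eta_H\in V$ and put $m(H):=|X\setminus H|$.

\subsection{Polynomials and quasipolynomials}
All polynomials have complex coefficients. Let $S:=\sym(V)$ be the ring of polynomial functions on $U$. An element $p\in\sym(U)$ acts on $S$ as a differential operator $p(D)$. It is also a polynomial function on $V$, with derivative $D_\eta p$ in the direction $\eta\in V$. Let $\deg_\eta p$ be the largest $e$ with $D_\eta^ep\ne0$, and let $\deg_\eta0:=-\infty$. A vector $x$ defines a linear form $p_x\in\sym(U)$, and $p_A:=\prod_{x\in A}p_x$.

A \emph{quasipolynomial} is a function on $\Lambda$ that is polynomial on each coset of a sublattice of finite index. The space of quasipolynomials is the tensor product of $S$ and the space of periodic functions. A quasipolynomial that vanishes at all lattice points of a non-empty open cone is zero.

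\subsection{Splines}
Whenever $T_X$ is mentioned, we assume that $X$ lies in an open half-space. The spline $T_X$ is the density of the image of the Lebesgue measure on $\R^N_{\ge0}$ under $X$. It is positive in the interior of $\cone(X)$. A \emph{chamber} is a connected component of the complement of $\bigcup_{H\in\Hcal(X)}H$. On a chamber $\Omega$, the spline agrees with a homogeneous polynomial $T_X^\Omega$ of degree $N-d$, its \emph{local piece}. Operators are always applied chamber by chamber. For instance, $p_{X\setminus A}(D)T_X=T_A$ if $A$ spans $U$.

A piecewise polynomial function is \emph{$C^r$ at $\lambda$} if its pieces on all chambers whose closure contains $\lambda$ have the same Taylor polynomial of order $r$ at $\lambda$. Two chambers are \emph{adjacent} if their closures have a common facet. The relative interior of this facet is called a \emph{wall}.

\begin{Theorem}[{\cite[Theorem~1.1]{BoV}, \cite[Lemma~8.3]{Lenz}}]\label{T:wall}
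Let $\Omega_1$ and $\Omega_2$ be adjacent chambers with wall $\sigma\subseteq H$. Let $T^\sigma_{X\cap H}$ be the polynomial on $H$ that agrees with $T_{X\cap H}$ on $\sigma$, where $T_\emptyset=1$. Then
\[
 T_X^{\Omega_1}-T_X^{\Omega_2}=\eta_H^{m(H)-1}J
\]
for some $J\in S$ with $J|_H=c\,T^\sigma_{X\cap H}$ and a constant $c\ne0$.
\end{Theorem}

\subsection{Zonotopal spaces}
The \emph{central $\Pcal$-space} $\Pcal(X)$ is spanned by the polynomials $p_{X\setminus A}$, where $A$ runs over the sublists that span $U$.

\begin{Theorem}[{\cite{DR,HR}, \cite[Chapter~11]{DP}}]\label{T:P}
\leavevmode
\begin{enumerate}
\item[(i)] $\hilb(\Pcal(X),q)=q^{N-d}\sum_{\rk A=d}(q^{-1}-1)^{|A|-d}$.
\item[(ii)] As a graded vector space, $\sym(U)$ is the direct sum of $\Pcal(X)$ and the ideal of operators that annihilate all local pieces of $T_X$.
\end{enumerate}
\end{Theorem}

Let $A$ span $U$, let $H\in\Hcal(X)$, and write $\eta=\eta_H$. At most $m(H)-1$ factors of $p_{X\setminus A}$ lie outside $H$. Hence $\deg_\eta p_{X\setminus A}\le m(H)-1$, and
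\begin{equation}\label{E:topder}
 D_\eta^{m(H)-1}p_{X\setminus A}=
 \begin{cases}
 c_H\,\eta(a)^{-1}\,p_{(X\cap H)\setminus A}&\text{if }A\setminus H=\{a\},\\
 0&\text{if }|A\setminus H|\ge2,
 \end{cases}
\end{equation}
where $c_H:=(m(H)-1)!\prod_{x\in X\setminus H}\eta(x)\neq0$. In particular, $D_\eta^{m(H)-1}$ maps $\Pcal(X)$ to $\Pcal(X\cap H)$.

\subsection{Arithmetic matroids}
The \emph{arithmetic matroid} of $X$ is its matroid together with the multiplicities $\mfr(A):=|\Lambda_{\spa A}/\sg A|$. The \emph{arithmetic Tutte polynomial} is
\[
 \Mfr_X(x,y):=\sum_{A\subseteq X}\mfr(A)\,(x-1)^{d-\rk A}(y-1)^{|A|-\rk A}.
\]
The list is \emph{unimodular} if all multiplicities are $1$.

Let $B\subseteq X$ be a basis of $U$. An element $b\in B$ is \emph{internally active} if it is the first element of $X$ outside $\spa(B\setminus b)$. An element $e\in X\setminus B$ is \emph{externally active} if it lies in the span of the elements of $B$ that come after it. Let $I(B)$ and $E(B)$ be the sets of these elements. Then $E(B)$ is contained in the flat $F_B:=\spa(B\setminus I(B))$. Put $\Gamma_B:=\Lambda_{F_B}+\sg B$. Note that $\eta_b(\Gamma_B)=\Z$ for $b\in I(B)$.

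A \emph{decorated basis} is a triple $\beta=(B,c,\psi)$, where $c$ is a coset of $\Gamma_B$ in $\Lambda$ and $\psi$ is a character of $\Gamma_B/\sg B$. Its active sets are
\[
 I(\beta):=\{b\in I(B):\eta_b(c)=\Z\},\qquad E(\beta):=\{e\in E(B):\psi(e)=1\}.
\]

\begin{Theorem}[{Br\"and\'en--Moci \cite[Theorem~6.3]{BM}}]\label{T:BM}
We have $\Mfr_X(x,y)=\sum_\beta x^{|I(\beta)|}y^{|E(\beta)|}$, where $\beta$ runs over all decorated bases.
\end{Theorem}

In \cite{BM}, the cosets $c$ appear as the points of $\Lambda/\Lambda_{F_B}$ in the half-open parallelepiped spanned by $I(B)$. The characters $\psi$ appear as the components of the subgroup of the torus defined by $B\setminus I(B)$.

\section{Known results for periodic coefficients}\label{S:known}

The \emph{central periodic $\Pcal$-space} $\Pper(X)$ is spanned by the products $g\,p_{X\setminus A}$, where $A$ spans $U$ and $g:\Lambda\to\CC$ is invariant under translation by $\sg A$. Expanding $g$ in characters gives the form used in \cite{Lenz}:
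\[
 \Pper(X)=\bigoplus_\chi\chi\,p_{X\setminus X_\chi}\Pcal(X_\chi),\qquad X_\chi:=(x\in X:\chi(x)=1).
\]
The sum runs over the characters $\chi$ of $\Lambda$ for which $X_\chi$ spans $U$. An element $p$ assigns an operator $p_\lambda\in\Pcal(X)$ to every $\lambda\in\Lambda$. The \emph{internal periodic $\Pcal$-space} $\Pper_-(X)$ is the subspace defined by
\begin{equation}\label{E:internal}
 D_{\eta_H}^{m(H)-1}p_\lambda=0\qquad\text{for all }H\in\Hcal(X)\text{ and }\lambda\in\Lambda_H.
\end{equation}

\begin{Theorem}[{Lenz \cite[Theorems~6.4, 6.11, and 6.12]{Lenz}}]\label{T:Lenz}
\leavevmode
\begin{enumerate}
\item[(i)] $\hilb(\Pper(X),q)=q^{N-d}\Mfr_X(1,q^{-1})$.
\item[(ii)] An operator $p\in\Pper(X)$ lies in $\Pper_-(X)$ if and only if $p_\lambda(D)T_X$ is continuous at $\lambda$ for every $\lambda\in\Lambda$.
\item[(iii)] $\hilb(\Pper_-(X),q)=q^{N-d}\Mfr_X(0,q^{-1})$.
\end{enumerate}
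\end{Theorem}

Our proofs use only part (i). It follows by summing Theorem~\ref{T:P}(i) over all $\chi$, because exactly $\mfr(A)$ characters are trivial on a spanning sublist $A$.

\section{Results for quasipolynomial coefficients}\label{S:results}

\subsection{The module of nice operators}
Let $\Qcal(X):=S\otimes\Pper(X)$. This space is spanned by the operators $g\,p_{X\setminus A}$, where $A$ spans $U$ and $g$ is polynomial on each coset of $\sg A$. As before, $p_\lambda\in\Pcal(X)$ is obtained by evaluating the coefficients of $p$ at $\lambda$. The space has two gradings: the \emph{order}, which is the degree in $\sym(U)$, and the \emph{degree}, which is the degree in $S$. We record them by $q$ and $t$, respectively.

\begin{Definition}
Let $r\ge0$. An operator $p\in\Qcal(X)$ is \emph{$r$-nice} if $p_\lambda(D)(fT_X)$ is $C^r$ at $\lambda$ for all $f\in S$ and all $\lambda\in\Lambda$.
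\end{Definition}

\begin{Proposition}\label{P:nice}
An operator $p\in\Qcal(X)$ is $r$-nice if and only if
\begin{equation}\label{E:rnice}
 \deg_{\eta_H}p_\lambda\le m(H)-2-r\qquad\text{for all }H\in\Hcal(X)\text{ and }\lambda\in\Lambda_H.
\end{equation}
\end{Proposition}

For $r=0$ this is condition \eqref{E:internal}. Let $\Ncal(X)$ be the set of all $p\in\Qcal(X)$ that satisfy \eqref{E:internal}, that is, the set of $0$-nice operators. It is a bigraded $S$-submodule, and its part of degree zero is $\Pper_-(X)$. Let $S_+\subseteq S$ be the ideal generated by $V$.

\begin{Theorem}[Main theorem]\label{T:main}
The $S$-module $\Ncal(X)$ is free, and
\[
 \hilb\bigl(\Ncal(X)/S_+\Ncal(X);q,t\bigr)=q^{N-d}\,\Mfr_X(t,q^{-1}).
\]
Thus the coefficient of $x^jy^i$ in $\Mfr_X(x,y)$ is the number of elements of degree $j$ and order $N-d-i$ in any bihomogeneous basis of $\Ncal(X)$.
\end{Theorem}

The case $t=0$ is Theorem~\ref{T:Lenz}(iii). The product of all $\eta_H$ multiplies $\Qcal(X)$ into $\Ncal(X)$, so the two modules have the same rank in each order. Hence the case $t=1$ is Theorem~\ref{T:Lenz}(i).

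\subsection{An explicit basis}
For $x\in X$, define a $\CC$-linear map $\Phi_x$ on $\Qcal(X)$ by
\begin{equation}\label{E:Phi}
 \Phi_x(g\,p_{X\setminus A}):=g\,p_{X\setminus A}-\sum_a\eta_a(x)\,g^{a,x}\,p_{X\setminus((A\setminus a)\cup x)}.
\end{equation}
The sum runs over the coloops $a$ of $A$ with $\eta_a(x)\ne0$. The quasipolynomial $g^{a,x}$ is given by $g^{a,x}(\lambda+kx):=g(\lambda)$ for $\lambda\in\Lambda_{\spa(A\setminus a)}$ and $k\in\Z$, and it is zero at all other lattice points. We will see that $\Phi_x$ is well defined. Put $\Phi:=\Phi_{x_N}\circ\dots\circ\Phi_{x_1}$.

For a decorated basis $\beta=(B,c,\psi)$, fix $\lambda_c\in c$. Let $g_\beta$ be the function that vanishes outside $c$ and satisfies $g_\beta(\lambda_c+\gamma)=\psi(\gamma)$ for $\gamma\in\Gamma_B$. It is invariant under $\sg{B\cup E(\beta)}$, so we may define
\[
 P_\beta:=g_\beta\,p_{X\setminus(B\cup E(\beta))}\in\Pper(X)\qquad\text{and}\qquad Q_\beta:=P_\beta\prod_{b\in I(\beta)}\eta_b\in\Qcal(X).
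\]

\begin{Theorem}[Homogeneous basis]\label{T:basis}
The map $\Phi$ is a projection of $\Qcal(X)$ onto $\Ncal(X)$ that preserves both gradings. The operators $\Phi(Q_\beta)$, where $\beta$ runs over the decorated bases, form an $S$-basis of $\Ncal(X)$. Those with $I(\beta)=\emptyset$ form a homogeneous basis of $\Pper_-(X)$.
\end{Theorem}

\begin{Example}
Let $X=((1,0),(0,1),(1,1))$, so $\Mfr_X=x^2+x+y$. Write $u_1,u_2$ for the coordinates and $s_i$ for $\partial/\partial u_i$. The bases $\{x_1,x_2\}$, $\{x_1,x_3\}$, and $\{x_2,x_3\}$ give the operators $Q_\beta=u_1u_2(s_1+s_2)$, $(u_1-u_2)s_2$, and $1$. The first and the last are fixed by $\Phi$. The second is mapped to
\[
 (u_1-u_2)s_2-u_1(s_1+s_2)=-(u_1s_1+u_2s_2),
\]
which is the Euler operator up to sign.
\end{Example}

\subsection{Continuous splines}
For periodic coefficients and $r=0$, the factor $f$ in the definition of niceness can be omitted, by Theorem~\ref{T:Lenz}(ii). In general it cannot. For $X=((1,0),(1,0),(0,1))$, the operator $u_1s_1-1$ annihilates $T_X$ but is not $0$-nice. Nevertheless, the main theorem also describes the continuous functions that can be obtained from $T_X$ alone.

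For $p\in\Qcal(X)$, let $p(D)T_X$ be the family of quasipolynomials $\lambda\mapsto(p_\lambda(D)T_X^\Omega)(\lambda)$, indexed by the chambers $\Omega$. We call it \emph{continuous} if $p_\lambda(D)T_X$ is continuous at $\lambda$ for all $\lambda\in\Lambda$. Let $\Tcal(X)$ be the $S$-module of all continuous families of this form.

\begin{Corollary}\label{C:splines}
The graded $S$-module $\Tcal(X)$ is free, and the generating function for the degrees of a homogeneous basis is $\Mfr_X(t,0)$.
\end{Corollary}

\subsection{Tensor-valued coefficients}
Let $W$ be a contravariant functor from finite-dimensional real vector spaces to finite-dimensional complex vector spaces. For example, $W(F)$ may be any Schur functor applied to $F^*\otimes\CC$. Define $\Ncal(X;W)$ as the space of all $p\in W(U)\otimes\Pper(X)$ such that the restriction map $W(U)\to W(H)$ sends $D_{\eta_H}^{m(H)-1}p_\lambda$ to zero, for all $H\in\Hcal(X)$ and $\lambda\in\Lambda_H$. By Theorem~\ref{T:wall}, the jump of the tensor field $p(D)T_X$ across a wall then has zero pull-back to the wall.

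\begin{Theorem}[Resolution]\label{T:res}
There is an exact sequence
\[
 0\to\Ncal(X;W)\to\Ccal^0\to\Ccal^1\to\dots\to\Ccal^d\to0,\qquad
 \Ccal^i\cong\bigoplus_{\dim F=d-i}W(F)\otimes\Pper(X\cap F),
\]
where $F$ runs over flats. Moreover,
\[
 \hilb(\Ncal(X;W),q)=q^{N-d}\sum_{A\subseteq X}(-1)^{d-\rk A}\,\mfr(A)\,\dim W(\spa A)\,(q^{-1}-1)^{|A|-\rk A}.
\]
\end{Theorem}

Let $\bigwedge^j$ denote the functor of alternating $j$-forms. Since $\sum_j\binom kjt^{d-j}=t^{d-k}(1+t)^k$, we obtain the following formula.

\begin{Corollary}\label{C:super}
We have
\[
 \sum_{j=0}^dt^{d-j}\hilb\bigl(\Ncal(X;\textstyle\bigwedge^j),q\bigr)=(1+t)^d\,q^{N-d}\,\Mfr_X\Bigl(\dfrac1{1+t},\dfrac1q\Bigr).
\]
\end{Corollary}

Under the isomorphism $\bigwedge^jV\cong\bigwedge^{d-j}U$, restriction to $H$ corresponds to contraction with $\eta_H$. So for unimodular $X$, these spaces make up the inverse system of the central superspace zonotopal algebra. In this case the corollary is \cite[Conjecture~6.1]{RTW}, proved in \cite[Corollary~1.7]{CL}. Remark~\ref{R:variants}(a) covers the remaining cases of that result.

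\subsection{Higher smoothness}
Let $\Pper^r(X)$ be the space of $r$-nice operators in $\Pper(X)$, so that $\Pper^0(X)=\Pper_-(X)$. Its analogue with constant coefficients is the case $k=-2-r$ of the inverse system of the $k$th power ideal \cite{AP10},
\[
 C_{X,k}:=\{p\in\sym(U):\deg_\eta p\le\rho(\eta)+k\text{ for all }\eta\in V\setminus\{0\}\}.
\]
Here $\rho(\eta)$ is the number of $x\in X$ with $\eta(x)\ne0$. The Hilbert series of $C_{X,k}$ is a matroid invariant for $k\ge-2$ \cite{AP10,HR}. It was known not to be one for $k\le-6$ \cite{AP15}; see also the introduction of \cite{CL}.

\begin{Theorem}\label{T:higher}
\leavevmode
\begin{enumerate}
\item[(i)] For every $a\ge1$, there is a list $X$ of $4a$ vectors in $\R^3$, with $T_X$ of class $C^{2a-2}$, and there are two lattices containing $X$ with the following property. They define the same arithmetic matroid, but the two spaces $\Pper^r(X)$ have different dimensions for every $r\ge1$.
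\item[(ii)] For every $k\le-3$, there are two lists of integer vectors with the same matroid whose spaces $C_{X,k}$ have different Hilbert series.
\end{enumerate}
\end{Theorem}

Thus $r=0$ is the exact limit for formulas in terms of the arithmetic matroid. We do not give a formula for $r\ge1$ in terms of finer data.

\section{Wall crossing and the proof of Proposition~\ref{P:nice}}\label{S:wall}

When $H\in\Hcal(X)$ is given, we write $m=m(H)$ and choose coordinates $u_1,\dots,u_d$ on $U$ with $u_1=\eta_H$. Let $s_i=\partial/\partial u_i$. Then $\deg_{\eta_H}$ is the degree in $s_1$.

\begin{proof}[Proof of Proposition~\ref{P:nice}]
Suppose that \eqref{E:rnice} holds. Let $\Omega_1$ and $\Omega_2$ be adjacent chambers whose closures contain $\lambda$, and let $H$ be the span of their wall. Then $\lambda\in\Lambda_H$. By Theorem~\ref{T:wall}, the two local pieces of $p_\lambda(D)(fT_X)$ differ by $p_\lambda(D)(u_1^{m-1}fJ)$. This is divisible by $u_1^{r+1}$, so it vanishes to order $r+1$ at $\lambda$. Any two chambers whose closures contain $\lambda$ are joined by a chain of adjacent chambers with the same property. Hence $p$ is $r$-nice.

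Conversely, let $p$ be $r$-nice and let $H\in\Hcal(X)$. Choose a wall $\sigma$ in the relative interior of $\cone(X\cap H)$, and let $\lambda\in\sigma\cap\Lambda$. Then $J(\lambda)\ne0$, so $fJ$ can have any prescribed Taylor polynomial at $\lambda$.

Suppose that $\deg_{\eta_H}p_\lambda\ge m-1-r$. Then for some $0\le i\le r$, the polynomial $s_1^ip_\lambda$ contains a monomial $s^\alpha$ with $\alpha_1\ge m-1$. Choose $f$ so that $u_1^{m-1}fJ$ agrees with $(u-\lambda)^\alpha$ to a sufficiently high order at $\lambda$. Then $(s_1^ip_\lambda)(D)(u_1^{m-1}fJ)$ does not vanish at $\lambda$, which is a contradiction.

So \eqref{E:rnice} holds for $\lambda\in\sigma\cap\Lambda$. This condition says that certain coefficients of $p_\lambda$ vanish. They are quasipolynomials in $\lambda$, so they vanish on all of $\Lambda_H$.
\end{proof}

The next proof uses Theorem~\ref{T:main}, which is proved independently below.

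\begin{proof}[Proof of Corollary~\ref{C:splines}]
Let $\Qcal'$ and $\Ncal'$ be the parts of $\Qcal(X)$ and $\Ncal(X)$ of order $N-d$. By Theorem~\ref{T:main}, $\Ncal'$ is free with generating function $\Mfr_X(t,0)$. We show that $p\mapsto p(D)T_X$ is an isomorphism $\Ncal'\to\Tcal(X)$. For $p\in\Qcal'$, each $p_\lambda(D)T_X^\Omega$ is a constant. So the map preserves degrees, and it is injective on $\Qcal'$ by Theorem~\ref{T:P}(ii).

Next, every family $p(D)T_X$ comes from $\Qcal'$. By $S$-linearity, it suffices to treat $p=\chi\,p_{X\setminus X_\chi}p'$ with $p'\in\Pcal(X_\chi)$ homogeneous. The local pieces of $p'(D)T_{X_\chi}$ are homogeneous of degree $n=|X_\chi|-d-\deg p'$. Taylor's formula gives
\[
 p(D)T_X=\chi\,p'(D)T_{X_\chi}=\sum_{|\alpha|=n}\frac{u^\alpha}{\alpha!}\,\chi\,(s^\alpha p')(D)T_{X_\chi}.
\]
By Theorem~\ref{T:P}(ii), each $s^\alpha p'$ may be replaced by an element of $\Pcal(X_\chi)$ of degree $|X_\chi|-d$. This proves the claim.

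Finally, let $p\in\Qcal'$. If $p\in\Ncal'$, then $p(D)T_X$ is continuous by Proposition~\ref{P:nice}. Conversely, suppose that it is continuous, and fix $H$. By \eqref{E:topder}, $p'_\lambda:=D_{\eta_H}^{m-1}p_\lambda$ lies in $\Pcal(X\cap H)$, and its degree equals that of $T_{X\cap H}$. Let $\sigma\subseteq H$ be a wall. The degree of $p_\lambda$ in $s_1$ is at most $m-1$, so the jump of $p(D)T_X$ at $\lambda\in\sigma\cap\Lambda$ is the number $c\,p'_\lambda(D)T^\sigma_{X\cap H}$. This number is a quasipolynomial in $\lambda$ that vanishes on $\sigma\cap\Lambda$, and hence on $\Lambda_H$. As $\sigma$ is arbitrary, Theorem~\ref{T:P}(ii) for $X\cap H$ shows that $p'_\lambda=0$ for all $\lambda\in\Lambda_H$. Thus $p\in\Ncal'$.
\end{proof}

\section{Residues and the proof of Theorem~\ref{T:res}}\label{S:res}

We divide the operators by $p_X$ and work with rational functions, as in \cite{BV99}. The complex below is modelled on the Orlik--Solomon complex and its standard contraction \cite[Chapter~3]{OT}. That complex is the part of nullity zero when $X$ is unimodular and $W=\CC$. Related but different constructions are the homology of intersection lattices with coefficients in exterior powers \cite{ET} and the exact sequence of zonotopal algebras in \cite{CP}.

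\subsection{The complex}
For a flat $F$, let $\det F$ be its complexified top exterior power. Let $A\subseteq X$ span $F$, let $\nu\in\det F$, and let $g:\Lambda_F\to W(F)$ be invariant under $\sg A$. Put
\[
 [g,\nu,A]:=g\otimes\nu\otimes p_A^{-1}.
\]
The first factor lies in the space of periodic maps $\Lambda_F\to W(F)$, and the last one in the fraction field of $\sym(F)$. Let $\Ccal_F$ be the span of these elements, and let $\Ccal^i:=\bigoplus_{\dim F=d-i}\Ccal_F$.

Once $\nu\ne0$ is fixed, multiplication by $p_{X\cap F}$ identifies $\Ccal_F$ with $W(F)\otimes\Pper(X\cap F)$. We grade $\Ccal_F$ by the \emph{nullity} $|A|-\rk A$. By Theorem~\ref{T:Lenz}(i), applied to $X\cap F$,
\begin{equation}\label{E:CF}
 \hilb(\Ccal_F,y)=\dim W(F)\sum_{\spa A=F}\mfr(A)(y-1)^{|A|-\rk A}.
\end{equation}

For a flat $H\subseteq F$, let $g|_H$ be obtained by restricting $g$ to $\Lambda_H$ and composing with $W(F)\to W(H)$. Let $\iota_\eta$ denote contraction with $\eta$. Define
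\begin{equation}\label{E:d}
 \partial[g,\nu,A]:=\sum_{a\text{ coloop of }A}\bigl[g|_{\spa(A\setminus a)},\ \iota_{\eta_a}\nu,\ A\setminus a\bigr].
\end{equation}

\begin{Lemma}\label{L:complex}
Formula \eqref{E:d} defines linear maps $\partial:\Ccal^i\to\Ccal^{i+1}$ that preserve nullity and satisfy $\partial^2=0$. The kernel of $\partial$ on $\Ccal^0$ is $\Ncal(X;W)$.
\end{Lemma}

\begin{proof}
Let $H\subseteq F$ be flats with $\dim F/H=1$, and let $\eta\in F^*$ have kernel $H$. Consider the tensor product of the three linear maps
\[
 g\mapsto g|_H,\qquad\nu\mapsto\iota_\eta\nu,\qquad f\mapsto\lim_{\tau\to\infty}\tau f(\,\cdot+\tau\eta).
\]
The third sends $p_A^{-1}$ to $\eta(a)^{-1}p_{A\setminus a}^{-1}$ if $A\setminus H=\{a\}$, and to $0$ if $|A\setminus H|\ge2$. In the first case $\eta/\eta(a)=\eta_a$. So the tensor product is the component $\partial_H:\Ccal_F\to\Ccal_H$ of \eqref{E:d}, and $\partial$ is well defined.

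Removing a coloop $a$ preserves nullity, and the coloops of $A\setminus a$ are the other coloops of $A$. The terms of $\partial^2[g,\nu,A]$ therefore cancel in pairs, because contractions anticommute.

For $F=U$, a comparison with \eqref{E:topder} shows that $\partial_H$ corresponds to a non-zero multiple of $p\mapsto(D_{\eta_H}^{m(H)-1}p)|_H$. This proves the last claim.
\end{proof}

\subsection{The homotopy}
Let $x\in X$. If $x\in F$, put $h_x:=0$ on $\Ccal_F$. Otherwise, let $F':=F+\R x$, and let $\pi:F'\to F$ be the projection along $x$. For $g:\Lambda_F\to W(F)$, define $\ext_xg:\Lambda_{F'}\to W(F')$ by
\[
 (\ext_xg)(\lambda+kx):=W(\pi)(g(\lambda))\qquad(\lambda\in\Lambda_F,\ k\in\Z),
\]
and let it be zero outside $\Lambda_F+\Z x$. If $g$ is invariant under $\sg A$, then $\ext_xg$ is invariant under $\sg{A\cup x}$. Put
\[
 h_x[g,\nu,A]:=[\ext_xg,\ x\wedge\nu,\ A\cup x].
\]
This is again a tensor product of three linear maps. So it defines a linear map $\Ccal_F\to\Ccal_{F'}$, which preserves nullity.

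\begin{Lemma}\label{L:homotopy}
The map $\Phi_x:=\id-\partial h_x-h_x\partial$ sends each $\Ccal_F$ to itself. It is zero on $\Ccal_F$ if $x\notin F$.
\end{Lemma}

\begin{proof}
Let $x\in F$. Then $h_x$ is zero on $\Ccal_F$. For a flat $H$ of codimension one in $F$, it maps $\Ccal_H$ to zero or to $\Ccal_F$. This proves the claim in this case.

Let $x\notin F$, and let $A$ span $F$. The coloops of $A\cup x$ are $x$ and the coloops of $A$. The coloop $x$ contributes $[g,\nu,A]$ to $\partial h_x[g,\nu,A]$, since $(\ext_xg)|_F=g$ and $\iota_{\eta_x}(x\wedge\nu)=\nu$.

Now let $a$ be a coloop of $A$, and let $H=\spa(A\setminus a)$. The form $\eta_a$ for the list $A\cup x$ extends the form for $A$ and vanishes on $x$. Hence $\iota_{\eta_a}(x\wedge\nu)=-x\wedge\iota_{\eta_a}\nu$. Furthermore,
\[
 (\Lambda_F+\Z x)\cap(H+\R x)=\Lambda_H+\Z x,
\]
and $\pi$ restricts to the projection $H+\R x\to H$. Thus $(\ext_xg)|_{H+\R x}=\ext_x(g|_H)$. So the contributions of $a$ to $\partial h_x[g,\nu,A]$ and to $h_x\partial[g,\nu,A]$ cancel.
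\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:res}]
Each $\Phi_x$ is a chain map that is homotopic to the identity, and therefore so is $\Phi=\Phi_{x_N}\circ\dots\circ\Phi_{x_1}$. Every flat $F\ne U$ misses some element of $X$. By Lemma~\ref{L:homotopy}, $\Phi$ is zero on $\Ccal^i$ for $i>0$. Hence the complex has no cohomology in positive degrees, and the sequence is exact by Lemma~\ref{L:complex}.

On $\Ccal^0$, nullity $n$ corresponds to order $N-d-n$. The Hilbert series follows by taking the alternating sum of \eqref{E:CF} over all flats.
\end{proof}

We record two facts about $\Ccal^0$. On this space $\Phi_x=\id-h_x\partial$, so $\Phi$ fixes $\ker\partial$ pointwise. Also, $\partial\Phi=\Phi\partial=0$ on $\Ccal^0$. Thus $\Phi$ is a projection of $\Ccal^0$ onto $\Ncal(X;W)$.

\section{Activities and the proofs of Theorems~\ref{T:main} and~\ref{T:basis}}\label{S:basis}

We apply Section~\ref{S:res} to the functors of homogeneous polynomials of degree $j$ and sum over $j$. A periodic map $g$ from $\Lambda_F$ to the polynomials on $F$ is the same as a quasipolynomial on $\Lambda_F$, namely $\lambda\mapsto g(\lambda)(\lambda)$. This identifies $\Ccal^0$ with $\Qcal(X)$ and $\ker\partial$ with $\Ncal(X)$.

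For $\nu\in\det U$ we have $x\wedge\iota_\eta\nu=\eta(x)\nu$. So the map $\Phi_x$ of Lemma~\ref{L:homotopy} is given on $\Qcal(X)$ by \eqref{E:Phi}. This proves the first statement of Theorem~\ref{T:basis}. The polynomial ring in $k$ variables has Hilbert series $(1-t)^{-k}$, so Theorem~\ref{T:res} yields
\begin{equation}\label{E:hilbN}
 \hilb(\Ncal(X);q,t)=\frac{q^{N-d}\,\Mfr_X(t,q^{-1})}{(1-t)^d}.
\end{equation}

Let $\wt(B)$ be the sum of the positions of the elements of a basis $B$. For a spanning sublist $A$, let $\wt(A)$ be the largest weight of a basis contained in $A$. By the greedy algorithm this basis is unique, and it is $B$ if and only if $B\subseteq A\subseteq B\cup E(B)$. Let $\Fcal_n\subseteq\Qcal(X)$ be the $S$-submodule spanned by the generators $g\,p_{X\setminus A}$ with $\wt(A)\le n$. For $\beta=(B,c,\psi)$, put $\wt(\beta):=\wt(B)$.

\begin{Lemma}\label{L:filtration}
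The operators $P_\beta$ with $\wt(\beta)\le n$ form an $S$-basis of $\Fcal_n$.
\end{Lemma}

\begin{proof}
Fix $B$ and $\psi$. As $c$ varies, the functions $g_\beta$ form a basis of the span of the characters $\chi$ of $\Lambda$ that extend $\psi$. For such a character, $E(\beta)=E(B)\cap X_\chi$. We may therefore replace the $P_\beta$ by the operators
\[
 P_{B,\chi}:=\chi\,p_{X\setminus(B\cup(E(B)\cap X_\chi))}\in\Fcal_{\wt(B)},\qquad B\subseteq X_\chi.
\]
Their number is $\sum_B\mfr(B)=\Mfr_X(1,1)=\dim\Pper(X)$. So it is enough to show that every $\chi\,p_{X\setminus A}$ with $A\subseteq X_\chi$ spanning is a linear combination of the $P_{B,\chi}$ with $\wt(B)\le\wt(A)$.

We use induction on $\wt(A)$. Let $B$ be the heaviest basis in $A$. If $A=B\cup(E(B)\cap X_\chi)$, there is nothing to prove. Otherwise, choose $e\in(E(B)\cap X_\chi)\setminus A$ and write $e=\sum_{b\in B}\alpha_bb$. Then
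\[
 p_{X\setminus A}=p_e\,p_{X\setminus(A\cup e)}=\sum_{\alpha_b\ne0}\alpha_b\,p_{X\setminus((A\cup e)\setminus b)}.
\]
Each list $(A\cup e)\setminus b$ in this sum spans $U$. It is contained in $X_\chi$ and in $B\cup E(B)$, but it does not contain $B$. So its weight is less than $\wt(B)$, and the induction hypothesis applies.
\end{proof}

\begin{Lemma}\label{L:triangular}
If $\wt(\beta)=n$, then $\Phi(Q_\beta)-Q_\beta\in\Fcal_{n-1}$.
\end{Lemma}

\begin{proof}
For $H\in\Hcal(X)$, let $x_H$ be the first element of $X\setminus H$, and let $R_H:=h_{x_H}\partial_H$ on $\Ccal^0$. Put $\omega_0:=Q_\beta$ and $\omega_k:=\Phi_{x_k}\omega_{k-1}$. We have
\[
 \partial\omega_{k-1}=\Phi_{x_{k-1}}\cdots\Phi_{x_1}\partial\omega_0.
\]
By Lemma~\ref{L:homotopy}, $\partial_H\omega_{k-1}=0$ unless $H$ contains $x_1,\dots,x_{k-1}$. Consequently,
\[
 \omega_k=\omega_{k-1}-\sum_{H:\,x_H=x_k}R_H\,\omega_{k-1}.
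\]
By induction on $k$, it suffices to show that every $R_H$ preserves $\Fcal_{n-1}$ and maps $Q_\beta$ into $\Fcal_{n-1}$.

The map $R_H$ annihilates a generator $g\,p_{X\setminus A}$ unless $A\setminus H$ is a single element $a$. In that case the image is a generator for the list $A'=(A\setminus a)\cup x_H$. The bases in $A'$ arise from the bases in $A$ by replacing $a$ with $x_H$. Hence $\wt(A')\le\wt(A)$, with equality only if $a=x_H$. This shows that $R_H$ preserves the filtration.

It remains to consider $Q_\beta$, for which $A=B\cup E(\beta)$, in the case $A\setminus H=\{x_H\}$. Then $a=x_H$ lies in $B$ and $H=\spa(B\setminus a)$, so $a\in I(B)$. If $a\in I(\beta)$, the coefficient of $Q_\beta$ has the factor $\eta_a$, which vanishes on $H$. If $a\notin I(\beta)$, then $\eta_a$ takes no integer value on $c$, so $g_\beta$ vanishes on $\Lambda_H$. In both cases $R_HQ_\beta=0$.
\end{proof}

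\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:basis}]
Suppose that $\sum_\beta f_\beta\Phi(Q_\beta)=0$ with $f_\beta\in S$ not all zero. Let $n$ be the largest weight of a $\beta$ with $f_\beta\neq0$. By Lemma~\ref{L:triangular},
\[
 \sum_{\wt(\beta)=n}\Bigl(f_\beta\prod_{b\in I(\beta)}\eta_b\Bigr)P_\beta\in\Fcal_{n-1}.
\]
This contradicts Lemma~\ref{L:filtration}. So the operators $\Phi(Q_\beta)$ freely generate a submodule of $\Ncal(X)$.

The operator $\Phi(Q_\beta)$ has degree $|I(\beta)|$ and order $N-d-|E(\beta)|$. By Theorem~\ref{T:BM}, the Hilbert series of the submodule is the right-hand side of \eqref{E:hilbN}. Hence the submodule is all of $\Ncal(X)$. Taking the part of degree zero gives the basis of $\Pper_-(X)$.
\end{proof}

\begin{Remark}\label{R:variants}
The proofs of Theorems~\ref{T:main}, \ref{T:basis}, and~\ref{T:res} also apply in two other settings.

(a) Let $X$ be any spanning list of non-zero vectors in a complex vector space. Omit all periodic functions, so that $\Pper$ becomes $\Pcal$, $\ext_x$ becomes $W(\pi)$, and decorated bases become bases. Impose \eqref{E:internal} for all $\lambda\in H$. Then the theorems hold with the ordinary Tutte polynomial.

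(b) As in \cite{Lenz}, let $X$ lie in a finitely generated abelian group $G$ with torsion subgroup $G_t$. Replace $\Lambda_F$ by the preimage of $F$ in $G$, and let $p_x$ be an additional variable $s_0$ for $x\in G_t$. Admit only those generators for which $g$ transforms under $G_t$ by a character $\theta$, and the torsion elements of $A$ are exactly those of $X$ in $\ker\theta$. Both $\partial$ and $h_x$ preserve this condition. Torsion elements lie in every flat and are externally active for every basis. Theorems~\ref{T:BM} and~\ref{T:Lenz}(i) are known in this generality, and the arguments are otherwise unchanged.
\end{Remark}

\section{Higher smoothness and the proof of Theorem~\ref{T:higher}}\label{S:higher}

\subsection{Periodic coefficients}
The construction is of the kind used by Pagaria \cite{Pagaria} to show that an arithmetic matroid does not determine the poset of layers of a toric arrangement.

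\begin{proof}[Proof of Theorem~\ref{T:higher}(i)]
Let $v_1,v_2,v_3$ be the unit vectors in $\Z^3$, and let $v_4=v_1+v_2+v_3$. Let $X$ consist of $a$ copies of each. Then $X$ is unimodular in $\Z^3$. The six planes $H_{ij}=\spa(v_i,v_j)$ all have $m(H_{ij})=2a$, so $T_X$ is of class $C^{2a-2}$. Consider the linear forms $\kappa_1=(1,1,1)$ and $\kappa_2=(1,-1,2)$ on $\mathbb F_5^3$. For $\kappa\in\{\kappa_1,\kappa_2\}$, put
\[
 \Lambda:=\{z/5:z\in\Z^3,\ \kappa(z)=0\},\qquad K:=\Lambda/\Z^3\cong\ker\kappa\cong\mathbb F_5^2.
\]
Neither form vanishes on any $v_i$. Hence $\mfr(A)=5^{\rk A-1}$ for all $A\ne\emptyset$, and the two arithmetic matroids are equal.

Every spanning sublist generates $\Z^3$, so $\Pper(X)$ is the space of all maps from $K$ to $P:=\Pcal(X)$. The image $K_H$ of $\Lambda_H$ in $K$ is a line. Put $P_H:=\{p\in P:\deg_{\eta_H}p\le2a-2-r\}$. By Proposition~\ref{P:nice},
\[
 \Pper^r(X)\cong\bigoplus_{\mu\in K}\ \bigcap_{H:\,\mu\in K_H}P_H,
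\]
where the empty intersection is $P$.

Modulo $5$, two of the six planes meet in the span of some $v_i$ or of one of the vectors $v_1+v_2$, $v_1+v_3$, $v_2+v_3$. The form $\kappa_1$ vanishes on none of these vectors, so the $K_H$ are the six lines of $K$. The form $\kappa_2$ vanishes only on $v_1+v_2$. In this case the lines for $H=H_{12}$ and $H'=H_{34}$ coincide, there is no other coincidence, and one line of $K$ does not occur. Each line has four non-zero points. So the dimension for $\kappa_2$ exceeds the dimension for $\kappa_1$ by
\[
 4\bigl(\dim P+\dim(P_H\cap P_{H'})-\dim P_H-\dim P_{H'}\bigr)=4\dim\bigl(P/(P_H+P_{H'})\bigr).
\]

Let $e:=\max(0,2a-1-r)$. The operator $\Delta:=D_{\eta_H}^eD_{\eta_{H'}}^e$ annihilates $P_H+P_{H'}$. Since $r\ge1$, we have $e\le2a-2$. So there are sublists $Y\subseteq X\setminus H$ and $Y'\subseteq X\setminus H'$ of size $e$ whose removal leaves a copy of each $v_i$. Then $p_Yp_{Y'}\in P$. As $Y\subseteq H'$ and $Y'\subseteq H$,
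\[
 \Delta(p_Yp_{Y'})=(e!)^2\prod_{y\in Y}\eta_H(y)\prod_{y\in Y'}\eta_{H'}(y)\ne0.
\]
Thus $P\ne P_H+P_{H'}$, and the two dimensions differ.
\end{proof}

\begin{Remark}
The failure is not caused by the factor $f$ in the definition of niceness. For $a=1$, the spline $T_X$ is not $C^1$ across any wall in $\cone(X\cap H)$. So an operator $p\in\Pper(X)$ of order zero makes $p_\lambda T_X$ of class $C^r$ at every $\lambda$, for a given $r\ge1$, if and only if it vanishes on all $K_H$. These operators form a space of dimension $0$ for $\kappa_1$ and of dimension $4$ for $\kappa_2$.
\end{Remark}

\subsection{Constant coefficients}
As in \cite{AP15}, we look at the part of $C_{X,k}$ of degree one. We combine this with the configuration of nine points on six lines that goes back to Ziegler \cite{Ziegler}, and that Yuzvinsky \cite{Yuz} used to show that formality of arrangements is not combinatorial.

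\begin{proof}[Proof of Theorem~\ref{T:higher}(ii)]
For $z\in\{1,3\}$, consider the invertible matrix $(l_{ij})$ and its matrix of cofactors $(c_{ij})$:
\[
 (l_{ij})=\begin{pmatrix}1&1&1\\1&2&-3\\-5&4&z\end{pmatrix},\qquad
 (c_{ij})=\begin{pmatrix}2z+12&15-z&14\\4-z&z+5&-9\\-5&4&1\end{pmatrix}.
\]
Let $l_i$ be the rows of $(l_{ij})$, let $e_j$ be the unit vectors, and let $v_{ij}:=l_i\times e_j$. All $l_{ij}$ and $c_{ij}$ are non-zero. So no three of the six projective lines with equations $l_i$ and $e_j$ are concurrent, and the $v_{ij}$ are nine distinct points of the projective plane.

For a permutation $\pi$, the determinant of $v_{1\pi(1)},v_{2\pi(2)},v_{3\pi(3)}$ is, up to sign, the difference of the products $\prod_il_{i\tau(i)}$ for the other two permutations $\tau$ of the same parity as $\pi$. The even products are $2z,15,4$ and the odd ones are $-12,z,-10$, so these determinants are non-zero. Hence the only collinear triples are the rows and the columns of the array $(v_{ij})$. In particular, the matroid does not depend on $z$.

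The rows and the columns give the six relations $\sum_jl_{ij}v_{ij}=0$ and $\sum_ic_{ij}v_{ij}=0$. A linear dependence among them is a non-zero solution of $\alpha_il_{ij}=\gamma_jc_{ij}$ for all $i,j$. Such a solution exists if and only if $(c_{ij}/l_{ij})$ has rank one, and it is then unique up to scaling. This happens for $z=1$ but not for $z=3$. So the six relations span a space of dimension $5$ or $6$, respectively.

Let $V\subseteq\R^9$ be the six-dimensional space of all relations among the $v_{ij}$, and let $U=V^*$. Let $X$ consist of the nine coordinate functions on $V$, followed by $n:=-k-3$ generic rational vectors. Its matroid is an iterated free extension of the dual of the matroid above, so it does not depend on $z$. After scaling, the vectors are integral.

Suppose that $\eta\in V\setminus\{0\}$ vanishes on exactly $j\ge1$ of the generic vectors. Then the coordinate functions on which it vanishes have rank at most $5-j$. So the points in the support of $\eta$ satisfy at least $j+1\ge2$ independent relations. As the points are distinct and no four are collinear, the support has at least $j+4$ elements. This gives $\rho(\eta)\ge(j+4)+(n-j)=n+4$.

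It follows that the minimum of $\rho$ is $n+3=-k$, and that it is attained exactly at the non-zero multiples of the six relations. The part of $C_{X,k}$ of degree one is therefore the annihilator of these relations. It has dimension $1$ for $z=1$ and dimension $0$ for $z=3$.
\end{proof}

\section{Examples}\label{S:examples}

We return to the two main examples of \cite{Lenz}.

\begin{Example}[The list $X=(1,2,4)$]
Here $\Mfr_X=x+y^2+2y+3$. Let $\xi(u)=i^u$. Up to scalars, the operators $\Phi(Q_\beta)$ for the three bases are
\[
 (1):\ us^2,\qquad(2):\ s,\ (\xi^2-1)s^2,\qquad(4):\ 1,\ \xi^2s,\ (\xi-1)s^2,\ (\xi^3-1)s^2.
\]
Their generating function is $1+2q+(3+t)q^2=q^2\Mfr_X(t,q^{-1})$. The six operators other than $us^2$ form a basis of $\Pper_-(X)$.
\end{Example}

\begin{Example}[Zwart--Powell]
Let $X=((1,0),(0,1),(1,1),(-1,1))$ and $\varepsilon=(-1)^{u_1+u_2}$. Then $\Pper(X)$ is spanned by $\varepsilon s_1s_2$ and the polynomials of degree at most two, and $\Mfr_X=x^2+y^2+2x+2y+1$. The main theorem predicts the generating function $1+2q+(1+2t+t^2)q^2$. With $\vartheta=u_1s_1+u_2s_2$, the seven operators
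\[
 1,\quad s_1,\quad s_2,\quad(1-\varepsilon)s_1s_2,\quad\vartheta s_1,\quad\vartheta s_2,\quad(u_1^2-u_2^2)s_1s_2
\]
satisfy \eqref{E:internal} and are linearly independent over $S$. They have the predicted orders and degrees, so they form a basis of $\Ncal(X)$. The first four span $\Pper_-(X)$. The last four, applied to $T_X$, give a basis of the module $\Tcal(X)$ of continuous splines.
\end{Example}

\end{document}
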